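\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Strichartz estimates on tori without the circle method]
{Scale invariant Strichartz estimates on tori\\without the circle method}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the scale-invariant Strichartz estimates of Killip and Vi\c{s}an. The loss in the Bourgain--Demeter estimate is removed by Galilei invariance, the Euclidean Strichartz inequality, and the pigeonhole principle. No number theory is used, and the proof applies to all flat tori, rectangular or not.
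\end{abstract}

\maketitle

\section{Introduction}

After a linear change of variables, every flat torus becomes $\T^d:=\R^d/\Z^d$, with its geometry recorded by a real, symmetric, positive definite matrix $A$. We normalize the Laplacian as
$$
\Delta:=\frac1{2\pi}\sum_{j,l=1}^d A_{jl}\,\partial_{x_j}\partial_{x_l},
$$
so that the free Schr\"odinger evolution of $f(x)=\sum_k \hat f(k)e^{2\pi i k\cdot x}$ is
\begin{equation}\label{E:flow}
e^{it\Delta}f(x)=\sum_{k\in\Z^d}\hat f(k)\exp\bigl\{2\pi i[x\cdot k-t\,k\cdot Ak]\bigr\}.
\end{equation}
Rectangular tori correspond to $A=\operatorname{diag}(\theta_1,\ldots,\theta_d)$. For an integer $N\geq1$, let $P_{\leq N}$ be the Fourier projection onto $[-N,N]^d$.

We give a new proof of the following theorem, which is due to Killip and Vi\c{s}an \cite[Theorem~1.1]{KV} in the rectangular case.

\begin{theorem}[Scale-invariant Strichartz estimates]\label{T:main}
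Let $d\geq1$ and $p>p_0:=\frac{2(d+2)}d$. For all $N\geq1$ and $f\in L^2(\T^d)$,
\begin{equation}\label{E:main}
\|e^{it\Delta}P_{\leq N}f\|_{L^p_{t,x}([0,1]\times\T^d)}\lesssim N^{\frac d2-\frac{d+2}p}\|f\|_{L^2(\T^d)}.
\end{equation}
The constant depends only on $d$, $p$, and upper and lower bounds for the eigenvalues of $A$.
\end{theorem}

The smooth frequency cutoff used in \cite{KV} is bounded and supported in $[-2N,2N]^d$, so it is covered by \eqref{E:main} as well.

Like Killip and Vi\c{s}an, we start from the estimate of Bourgain and Demeter. It is \cite[Theorem~2.4]{BD} at the exponent $p_0$; for general $A$, see the remark following that theorem.

\begin{theorem}[Critical estimate with a loss]\label{T:BD}
For all $\eta>0$, $N\geq1$, and $f\in L^2(\T^d)$,
\begin{equation}\label{E:BD}
\|e^{it\Delta}P_{\leq N}f\|_{L^{p_0}_{t,x}([0,1]\times\T^d)}\lesssim_\eta N^{\eta}\|f\|_{L^2(\T^d)}.
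\end{equation}
\end{theorem}

By H\"older's inequality, \eqref{E:main} with $p$ close to $p_0$ implies \eqref{E:BD}. The problem solved in \cite{KV}, and again here, is the converse implication. The only other result we quote is the original inequality of Strichartz \cite{Strichartz}:
\begin{equation}\label{E:Euclid}
\|e^{it\Delta}f\|_{L^{p_0}_{t,x}(\R\times\R^d)}\lesssim\|f\|_{L^2(\R^d)}.
\end{equation}

The proof in \cite{KV} runs through the circle method. It bounds the kernel of the propagator by Weyl's method, decomposes the major arcs according to two dyadic parameters, and controls the resulting convolutions in time by means of the Fourier transform of the Farey fractions, a distributional bound for divisor functions, and real interpolation.

None of these steps occurs below; in fact, we never estimate the kernel. Instead, we show that \eqref{E:BD} improves itself. To control a solution at $M$ points, it suffices to apply \eqref{E:BD} at a frequency $L$ bounded by a power of $M$, however large $N$ may be. The points are grouped into tight clusters. Each cluster is handled without loss by \eqref{E:Euclid}, and after a typical Galilei boost, different clusters are far enough apart to be distinguished at frequency $L$. The loss $N^\eta$ thus turns into $M^\eps$, which is harmless when $p>p_0$.

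The idea of removing a loss by passing to sparse families of balls is due to Tao \cite{Tao}, in Euclidean restriction theory, and Lemma~\ref{L:cluster} is a variant of his covering lemma. In his setting, distant balls interact weakly because the kernel decays. On the torus it does not, and here the interaction is controlled by \eqref{E:BD} at the lower frequency. The use of level sets and duality, and the recentering of frequency cubes by Galilei boosts, are familiar from Bourgain's paper \cite{Bourgain}.

The earlier work closest to Theorem~\ref{T:main} is as follows:\\
$\bullet$\;Bourgain \cite{Bourgain} introduced the major arc argument, which deduces \eqref{E:main} from \eqref{E:BD} on the square torus. Henriot and Hughes \cite{HH} adapted it to general quadratic forms with integer coefficients.\\
$\bullet$\;On irrational rectangular tori, Guo, Oh, and Wang \cite{GOW} obtained \eqref{E:main} in a partial range of $p$, and Killip and Vi\c{s}an \cite{KV} in the full range. The latter proof uses the fact that the kernel is a product of one-dimensional kernels. We know of no earlier proof of the full range for general $A$.\\
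$\bullet$\;The method of \cite{KV} was carried over to semiperiodic domains by Barron \cite{Barron}, and to hyperbolic equations by Ba\c{s}ako\u{g}lu and Wang \cite{BW} and by Liu and Zheng \cite{LZ}. These papers all retain the major arc analysis.\\
$\bullet$\;At $p=p_0$, the sharp logarithmic loss on the square torus was found by Herr and Kwak \cite{HK} for $d=2$ and by Deng, Fan, Guo, Guo, and Luo \cite{DFGGL} for $d=1$. The lossless weak $L^6$ bound in \cite{DFGGL} is stronger than the case $d=1$ of Theorem~\ref{T:main}; see also \cite{Du}.

The applications in \cite{KV} to bilinear estimates and to the energy-critical equation use only the statement of Theorem~\ref{T:main}, and we do not repeat them.

\subsection{Notation and a useful lemma}
Implicit constants may depend on the quantities listed in Theorem~\ref{T:main} and on any parameter shown as a subscript. For $x\in\R^d$, we put $|x|:=\max_j|x_j|$ and $\|x\|:=\min_{n\in\Z^d}|x-n|$. The letters $k,b,m$ denote elements of $\Z^d$, and $D,J,L,M,N$ denote positive integers. We write $q$ for the exponent dual to $p_0$; note that $q<2$.

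For $z=(t,x)\in\R\times\R^d$ and $\xi\in\R^d$, let
$$
e_z(\xi):=\exp\bigl\{2\pi i[x\cdot\xi-t\,\xi\cdot A\xi]\bigr\}\qtq{and} G_bz:=(t,x-2tAb).
$$
Then $e_{z+w}=e_ze_w$, and Galilei invariance is the identity
\begin{equation}\label{E:Galilei}
e_z(b+m)=e_z(b)\,e_{G_bz}(m).
\end{equation}

A finite family of points in $[0,1]\times\R^d$ is \emph{$N$-separated} if the difference $(t,x)$ of any two of its members obeys
$$
N^2|t|+N\|x\|\geq1.
$$
Neither this property nor the values $e_z(k)$ at integer frequencies change when a point is translated in space by an element of $\Z^d$. We may therefore represent points of $[0,1]\times\T^d$ by any convenient lifts.

We will use \eqref{E:BD} and \eqref{E:Euclid} in the following standard dual form.

\begin{lemma}[Dual estimates]\label{L:dual}
Let $Z$ be $N$-separated and let $S=\sum_{z\in Z}c_ze_z$ with $c_z\in\C$. Then for every $\eta>0$,
\begin{align}
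N^{-d}\sum_{|k|\leq N}|S(k)|^2&\lesssim_\eta N^{\eta}\|c\|_{\ell^q}^2,\label{E:dual T}\\
N^{-d}\int_{|\xi|\leq3N}|S(\xi)|^2\,d\xi&\lesssim\|c\|_{\ell^q}^2.\label{E:dual R}
\end{align}
\end{lemma}

\begin{proof}
Let $B:=\{|t|\leq\kappa N^{-2},\ |x|\leq\kappa N^{-1}\}$, where the constant $0<\kappa<\frac14$ is so small that $|e_w(\xi)-1|\leq\frac12$ for all $w\in B$ and $|\xi|\leq3N$. The boxes $z+B$, $z\in Z$, are disjoint and their union projects injectively into $[-1,2]\times\T^d$. Hence $g:=|B|^{-1}\sum_zc_z\chi_{z+B}$ obeys
$$
\|g\|_{L^q}=|B|^{-1/p_0}\|c\|_{\ell^q}\lesssim N^{\frac d2}\|c\|_{\ell^q},
$$
whether it is viewed on $\R\times\R^d$ or on $[-1,2]\times\T^d$. Moreover, for $|\xi|\leq3N$,
$$
\Bigl|\int g(w)e_w(\xi)\,dw\Bigr|=|S(\xi)|\,\Bigl|\frac1{|B|}\int_Be_w(\xi)\,dw\Bigr|\geq\tfrac12|S(\xi)|.
$$
By the dual of \eqref{E:BD}, used on three unit time intervals, the left-hand side has norm $\lesssim_\eta N^{\eta/2}\|g\|_{L^q}$ in $\ell^2(\{|k|\leq N\})$. By the dual of \eqref{E:Euclid}, it has norm $\lesssim\|g\|_{L^q}$ in $L^2(\R^d)$.
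\end{proof}

\section{Scale invariant estimates on flat tori}

Throughout this section, $N\geq1$ is fixed and
\begin{equation}\label{E:u}
u(z)=\sum_{|k|\leq N}a_ke_z(k)\qtq{with}\sum_{|k|\leq N}|a_k|^2\leq1.
\end{equation}
By Cauchy--Schwarz, $|u|\leq(3N)^{d/2}$. Theorem~\ref{T:main} will follow by integrating a bound on the number of points where $u$ reaches a given fraction of this size. What matters is that the bound does not involve $N$.

\begin{proposition}[Large values]\label{P:large}
Let $\lambda>0$ and suppose $|u|\geq\lambda N^{d/2}$ on an $N$-separated set of $M\geq 1$ points. Then for every $\eps>0$,
$$
\lambda\lesssim_\eps M^{-\frac1{p_0}+\eps}.
$$
\end{proposition}

Waves of frequency at most $N$ travel with speed $O(N)$. This suggests measuring distances in $\R\times\T^d$ by
$$
\rho(t,x):=N|t|+\|x\|.
$$
Heuristically, the part of $u$ with frequencies within $L$ of $b$ has constant modulus on tubes of width $L^{-1}$, duration $L^{-2}$, and velocity $2Ab$. Two points at distance $\rho\ll L^{-1}$ share a tube for every $b$, while two points at distance $\rho\gg L^{-1}$ do so for very few $b$. We will work with sets in which only these two cases occur.

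\begin{definition}
Let $D\geq2$. A finite set $Z$ is \emph{$(D,L)$-clustered} if there is a set of \emph{centers} $Y\subseteq Z$ such that $\rho(y-y')>D/L$ for distinct $y,y'\in Y$ and $Z$ is the union of the \emph{clusters}
$$
Z_y:=\bigl\{z\in Z:\,\rho(z-y)\leq\tfrac1{DL}\bigr\},\qquad y\in Y.
$$
By the triangle inequality, the clusters are disjoint.
\end{definition}

The proposition rests on three lemmas. The first finds a large clustered subset in any set, the second shows that most boosts separate the centers, and the third improves \eqref{E:dual T} for clustered sets.

\begin{lemma}[Finding clusters]\label{L:cluster}
Let $D\geq2$ and $J\geq1$. Every set $Z$ of $M$ points has a subset of at least $J^{-1}M^{1-1/J}$ points that is $(D,L)$-clustered for some $D\leq L\leq D^{2J}$.
\end{lemma}

\begin{proof}
For $z\in Z$, let $n_j(z):=\#\{w\in Z:\rho(w-z)\leq D^{-2j}\}$. As $n_0(z)\leq M$ and $n_J(z)\geq1$, there is some $0\leq j<J$ for which
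$$
n_j(z)\leq M^{1/J}n_{j+1}(z).
$$
One value of $j$ serves for a set $W\subseteq Z$ of at least $M/J$ points. Let $Y$ be a maximal subset of $W$ whose mutual distances exceed $D^{-2j}$. Every point of $W$ is within $D^{-2j}$ of $Y$, and so
$$
\frac MJ\leq\sum_{y\in Y}n_j(y)\leq M^{1/J}\sum_{y\in Y}n_{j+1}(y).
$$
Take $L:=D^{2j+1}$, so that $D^{-2j}=D/L$ and $D^{-2j-2}=1/(DL)$. The last sum is then the cardinality of $\bigcup_{y\in Y}Z_y$, which is the required subset.
\end{proof}

\begin{lemma}[Most boosts separate]\label{L:boost}
Let $2\leq D\leq L$ and suppose $\rho(t,x)>D/L$. Then
$$
\#\bigl\{|b|\leq2N:\,L^2|t|+L\|x-2tAb\|<1\bigr\}\lesssim N^d/D.
$$
\end{lemma}

\begin{proof}
We may assume the set is not empty. Then $|t|<L^{-2}$ and $\|x\|\leq L^{-1}+O(N|t|)$. As $\rho(t,x)>D/L$ and $D\geq2$, this forces $N|t|\gtrsim D/L$.

Fix $b_2,\ldots,b_d$. As $b_1$ varies, the first coordinate of $x-2tAb$ crosses an interval of length $O(N|t|)$ in equal steps of size $2A_{11}|t|\gtrsim|t|$. It comes within $L^{-1}$ of $O(1+N|t|)$ integers. Since $L|t|<1$, it stays that close to each of them for $O(\frac1{L|t|})$ steps. The number of admissible $b_1$ is therefore
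$$
\lesssim\frac{1+N|t|}{L|t|}=\frac1{L|t|}+\frac NL\lesssim\frac ND.
$$
Summing over $b_2,\ldots,b_d$ gives the claim.
\end{proof}

The next lemma is the main step: on a clustered set, the loss $N^\eta$ in \eqref{E:dual T} drops to $L^\eta$.

\begin{lemma}[Lowering the frequency]\label{L:lower}
Let $M\geq2$ and $D:=M^4\leq L\leq N$. Let $Z$ be a nonempty, $N$-separated, $(D,L)$-clustered set of at most $M$ points, and let $S=\sum_{z\in Z}c_ze_z$ with $|c_z|=1$. Then for every $\eta>0$,
\begin{equation}\label{E:lower}
N^{-d}\sum_{|k|\leq N}|S(k)|^2\lesssim_\eta L^\eta\|c\|_{\ell^q}^2.
\end{equation}
\end{lemma}

\begin{proof}
Each $|k|\leq N$ can be written as $b+m$, with $|b|\leq2N$ and $|m|\leq L$, in at least $L^d$ ways. Thus
\begin{equation}\label{E:average}
\sum_{|k|\leq N}|S(k)|^2\leq\sum_{|b|\leq2N}I(b),\qtq{where}I(b):=L^{-d}\sum_{|m|\leq L}|S(b+m)|^2.
\end{equation}
Let $Y$ be the set of centers. Call $|b|\leq 2N$ \emph{good} if the family $(G_by)_{y\in Y}$ is $L$-separated, and \emph{bad} otherwise. Applying Lemma~\ref{L:boost} to each difference of two distinct centers, we see that there are $O(M^2N^d/D)$ bad values of $b$. As $|S|\leq M$,
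\begin{equation}\label{E:bad}
\sum_{b\text{ bad}}I(b)\lesssim M^4N^d/D=N^d.
\end{equation}

To treat the good values, we write
$$
S=\sum_{y\in Y}e_yF_y\qtq{with}F_y:=\sum_{z\in Z_y}c_ze_{z-y}.
$$
Here we choose the lift of each $z\in Z_y$ so that $z-y=(t,x)$ has $|x|=\|x\|$. With this choice,
$$
|\nabla e_{z-y}(\xi)|=2\pi|x-2tA\xi|\lesssim\rho(z-y)\leq\tfrac1{DL}\qtq{for}|\xi|\leq3N.
$$
If $|b|\leq2N$, $|m|\leq L$, and $\xi\in b+[0,1)^d$, then $b+m$ and $\xi$ lie in $[-3N,3N]^d$ and are within $2L$ of each other. Hence $\sum_y|F_y(b+m)-F_y(\xi)|\lesssim M/D\leq1$, and by \eqref{E:Galilei},
$$
S(b+m)=\sum_{y\in Y}\bigl[e_y(b)F_y(\xi)\bigr]\,e_{G_by}(m)+O(1).
$$
The coefficients in brackets do not depend on $m$. So when $b$ is good, we may apply \eqref{E:dual T} with $L$ in place of $N$ to get
$$
I(b)\lesssim_\eta1+L^\eta\Bigl(\sum_{y\in Y}|F_y(\xi)|^q\Bigr)^{2/q}\qtq{for all}\xi\in b+[0,1)^d.
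$$
We integrate over this unit cube, sum in $b$, and use Minkowski's inequality in $L^{2/q}$:
\begin{align*}
\sum_{b\text{ good}}I(b)
&\lesssim_\eta N^d+L^\eta\int_{|\xi|\leq3N}\Bigl(\sum_{y\in Y}|F_y(\xi)|^q\Bigr)^{2/q}d\xi\\
&\leq N^d+L^\eta\Bigl(\sum_{y\in Y}\|F_y\|_{L^2([-3N,3N]^d)}^q\Bigr)^{2/q}.
\end{align*}
Since $|F_y|=|\sum_{z\in Z_y}c_ze_z|$, the Euclidean estimate \eqref{E:dual R} bounds the norm of $F_y$ by a constant times $N^{d/2}\|c\|_{\ell^q(Z_y)}$. The clusters are disjoint, so
\begin{equation}\label{E:good}
\sum_{b\text{ good}}I(b)\lesssim_\eta N^d+L^\eta N^d\|c\|_{\ell^q}^2.
\end{equation}
As $\|c\|_{\ell^q}\geq1$, the lemma follows from \eqref{E:average}, \eqref{E:bad}, and \eqref{E:good}.
\end{proof}

It remains to assemble the pieces.

\begin{proof}[Proof of Proposition~\ref{P:large}]
Let $Z$ be the given set. As $\lambda\leq3^{d/2}$, we may assume $M\geq2$. Fix an integer $J\geq5/\eps$ and put $\eta:=J^{-2}$ and $D:=M^4$.

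If $N\leq D^{2J}$, let $Z':=Z$. Otherwise, let $Z'$ be the $(D,L)$-clustered subset given by Lemma~\ref{L:cluster}, and note that $D\leq L\leq D^{2J}<N$. In both cases,
$$
M':=\#Z'\geq J^{-1}M^{1-1/J}.
$$
Let $S:=\sum_{z\in Z'}c_ze_z$ with $c_z:=|u(z)|/u(z)$. By Cauchy--Schwarz, followed by \eqref{E:dual T} in the first case and \eqref{E:lower} in the second,
\begin{align*}
\lambda N^{\frac d2}M'\leq\sum_{z\in Z'}c_zu(z)=\sum_{|k|\leq N}a_kS(k)
\leq\Bigl(\sum_{|k|\leq N}|S(k)|^2\Bigr)^{\frac12}\lesssim_\eps N^{\frac d2}D^{J\eta}(M')^{\frac1q}.
\end{align*}
Now $D^{J\eta}=M^{4/J}$, and therefore
$$
\lambda\lesssim_\eps M^{\frac4J}(M')^{-\frac1{p_0}}\lesssim_\eps M^{\frac5J-\frac1{p_0}}\leq M^{-\frac1{p_0}+\eps},
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume $\|f\|_{L^2}=1$, so that $u:=e^{it\Delta}P_{\leq N}f$ has the form \eqref{E:u}. The bound $|u|\leq(3N)^{d/2}$ settles the case $p=\infty$. For finite $p$, pick $p_0<r<p$ and consider
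$$
\Omega_\lambda:=\bigl\{z\in[0,1]\times\T^d:\,|u(z)|>\lambda N^{d/2}\bigr\},\qquad\lambda>0.
$$
If this set is not empty, take a maximal $N$-separated subset of it, with $M$ points. Proposition~\ref{P:large} with $\eps=\frac1{p_0}-\frac1r$ gives $M\lesssim\lambda^{-r}$. By maximality, $\Omega_\lambda$ is covered by $M$ translates of $\{N^2|t|+N\|x\|<1\}$, whence
$$
|\Omega_\lambda|\lesssim N^{-(d+2)}\lambda^{-r}.
$$
Consequently,
$$
\|u\|_{L^p_{t,x}([0,1]\times\T^d)}^p=pN^{\frac{dp}2}\int_0^{3^{d/2}}\lambda^{p-1}|\Omega_\lambda|\,d\lambda
\lesssim N^{\frac{dp}2-(d+2)}\int_0^{3^{d/2}}\lambda^{p-r-1}\,d\lambda.
$$
The last integral is finite because $r<p$, and \eqref{E:main} follows.
\end{proof}

\end{document}
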